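\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\an}{\alpha_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\given}{\,|\,}

\title{A Short Proof of the Semiparametric Bernstein--von Mises\\
Theorem for Fractional Posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the general semiparametric
Bernstein--von Mises theorem for fractional posteriors of L'Huillier, Travis,
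Castillo and Ray, under its original assumptions. The existing proof computes the
posterior Laplace transform and then appeals to a continuity theorem for Laplace
transforms of random measures. We use instead an elementary inequality that
approximates $e^{iy}$ by a binomial sum of real exponentials. It expresses the
posterior characteristic function, up to a small error, through finitely many of
the change-of-measure ratios in the hypothesis of the theorem. The argument needs
no subsequences, tightness, analytic continuation or uniqueness theorem.
\end{abstract}

\section{Introduction}

This paper concerns the Gaussian approximation of \emph{fractional posteriors}.
Given data $Y^n$ with log-likelihood $\ell_n(\eta)$, a prior $\Pi=\Pi_n$ on the
parameter space $S$ and an exponent $\an\in(0,1]$, the fractional posterior, or
$\an$-posterior, is the probability measure
\begin{equation}\label{eq:post}
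\Pi_{\an}(B\given Y^n)
=\frac{\int_B e^{\an\ell_n(\eta)}\,d\Pi(\eta)}{\int_S e^{\an\ell_n(\eta)}\,d\Pi(\eta)}.
\end{equation}
Taking $\an<1$ can protect against misspecification \citep{GvO17} and weakens the
conditions needed for contraction \citep{BPY19}. For inference on a real functional
$\psi(\eta)$ of an infinite-dimensional parameter, the basic result is the
Bernstein--von Mises (BvM) theorem of \citet[Theorem~2.2]{LTCR23}. It states that,
under a local expansion of the likelihood and a change-of-measure condition on the
prior, the $\an$-posterior law of $\psi(\eta)$ is approximately normal, with an
efficient centering and with $1/\an$ times the efficient variance. Our purpose is
to give a simpler proof of this theorem.

The idea can be seen in the model $Y_1,\dots,Y_n\sim^{iid}\cN(\theta,1)$. Put
$T=\sqrt{n\an}(\theta-\bar Y_n)$, so that the tempered likelihood is proportional
to $e^{-T^2/2}$. Shifting $\theta$ by $-t/\sqrt{n\an}$ multiplies it by
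$e^{tT-t^2/2}$. If the prior is insensitive to this shift, the posterior mean of
$e^{tT}$ is therefore close to $e^{t^2/2}$. We would like to take $t$ imaginary and
read off the characteristic function, but the parameter can only be shifted in real
directions. Our observation is that \emph{finitely many real shifts can imitate an
imaginary one}: for all real $y$ and all integers $m\ge1$,
\begin{equation}\label{eq:key}
\Big|\,e^{iy}-\sum_{k=0}^m c_k\,e^{ky/m}\Big|\le\frac{e^{2|y|}}{m},
\qquad c_k=\binom mk i^k(1-i)^{m-k}.
\end{equation}
The proof takes a few lines (Lemma~\ref{lem:key}). Both the sum and the error bound
involve only real exponentials, which are exactly what real shifts control.

The computation of posterior Laplace transforms by shifting the parameter is due to
\citet{RR12} and \citet{CR15}; see also \citet{C12}. It was adapted to
\eqref{eq:post} by \citet{LTCR23}, and the first step of our proof is their
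computation. They finish by citing Lemma~1 of the supplement to \citet{CR15}, a
version in probability of the continuity theorem of \citet{Curtiss42}. This remains
the usual route; see \citet{RvdV21} and, for a recent application, \citet{GR25}.
Written out in the standard way, it has several layers. A diagonal extraction turns
convergence in probability into almost sure convergence. Tightness and Helly's
theorem then produce limit laws, uniform integrability gives their Laplace
transforms, and analytic continuation and Fourier uniqueness identify them. Finally
one uses that the bounded Lipschitz distance metrises weak convergence. The proof of
Curtiss' theorem by \citet{Koz47} avoids complex function theory but still rests on
Helly's theorem. In our proof all these layers are replaced by \eqref{eq:key} and
one convolution with a Gaussian, and the only theorems used are those of Fubini and
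of dominated convergence.

A different approach to semiparametric BvM theorems, through Stein's method, was
recently developed by \citet{Rosa26}. It yields explicit error bounds, which we do
not aim for. It concerns smooth prior densities on manifolds of finite, possibly
growing, dimension, and replaces the change-of-measure condition by conditions on a
prior-weighted divergence. It therefore does not cover the theorem considered here.

Our two tools have classical origins. The sum in \eqref{eq:key} is the Bernstein
polynomial of $t\mapsto e^{ty}$ evaluated at $t=i$. The convergence of Bernstein
polynomials of entire functions outside $[0,1]$ goes back to Kantorovich
\citep[see][Chapter~4]{Lorentz53}, and these polynomials have long been used in
moment problems \citep{Hil32}. The Gaussian convolution is taken from
\citet[Section~9.5]{Dudley02} and \citet{Dobler21}, who uses it with Scheff\'e's
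argument to prove L\'evy's continuity theorem without tightness. Our contribution is
to use the weighted bound \eqref{eq:key} to pass directly from the change-of-measure
condition to the characteristic function. We have not seen this done before.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:bvm} states the assumptions and the theorem, and then specialises
to Gaussian white noise and density estimation. The theorem is proved in
Appendix~\ref{app:main}, and inequality \eqref{eq:key} in Appendix~\ref{app:anc}.
These two proofs make up the whole argument.

\medskip\noindent\textbf{Framework and notation.}
The data follow the law $P_0$ corresponding to a true parameter $\eta_0$. We write
$E_0$ for the expectation under $P_0$ and $o_P(1)$ for a term tending to zero in
$P_0$-probability, using outer probability for suprema that may not be measurable.
The denominator in \eqref{eq:post} is assumed positive and finite, and $E_{\an}$
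denotes expectation under \eqref{eq:post}. We set $N=n\an$ and take limits as
$n\to\infty$ with $N\to\infty$.

\section{Semiparametric Bernstein--von Mises Theorems}\label{sec:bvm}

For probability measures $\mu,\nu$ on $\R$, let
\[
d_{BL}(\mu,\nu)=\sup\Big\{\Big|\int h\,d\mu-\int h\,d\nu\Big|:\
|h|\le1,\ h\text{ is $1$-Lipschitz}\Big\}.
\]
The other common normalisations of this distance differ from it by at most a
constant factor. Random laws $Q_n$ \emph{converge weakly in $P_0$-probability} to
$\cN(0,V)$ if $d_{BL}(Q_n,\cN(0,V))=o_P(1)$.

\subsection{A generic LAN setting}

We work under Assumption~2.1 of \citet{LTCR23}, which reads as follows.

\begin{assumption}\label{ass}
There are a Hilbert space $(\mathcal H,\langle\cdot,\cdot\rangle_L)$, an element
$\psi_0\in\mathcal H$ and measurable sets $A_n\subset S$, with
$A_n-\eta_0\subset\mathcal H$ for large $n$, that satisfy the conditions below. For
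$t\in\R$, write $\eta_t=\eta-t\psi_0/\sqrt N$.

\emph{LAN expansion.} At the points $\eta\in A_n$ and at their shifts $\eta_t$,
\[
\ell_n(\eta)=\ell_n(\eta_0)-\frac n2\|\eta-\eta_0\|_L^2
+\sqrt n\,W_n(\eta-\eta_0)+R_n(\eta,\eta_0),
\]
where $W_n$ is almost surely linear and $W_n(h)$ tends in law to
$\cN(0,\|h\|_L^2)$ for each $h\in\mathcal H$.

\emph{Functional expansion.} For $\eta\in A_n$,
\[
\psi(\eta)=\psi(\eta_0)+\langle\psi_0,\eta-\eta_0\rangle_L+r(\eta,\eta_0).
\]

\emph{Remainders.} We have $\Pi_{\an}(A_n\given Y^n)=1+o_P(1)$ and, for each
$t\in\R$, $\sup_{\eta\in A_n}|D_t(\eta)|=o_P(1)$, where
\[
D_t(\eta)=t\sqrt N\,r(\eta,\eta_0)+\an\{R_n(\eta,\eta_0)-R_n(\eta_t,\eta_0)\}.
\]
\end{assumption}

The efficient centering, the efficient variance and the change-of-measure ratio are
\begin{equation}\label{eq:defs}
\hat\psi=\psi(\eta_0)+\frac{W_n(\psi_0)}{\sqrt n},\qquad
V_0=\|\psi_0\|_L^2,\qquad
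\rho_n(t)=\frac{\int_{A_n}e^{\an\ell_n(\eta_t)}\,d\Pi(\eta)}
{\int_S e^{\an\ell_n(\eta)}\,d\Pi(\eta)}.
\end{equation}

\subsection{General BvM theorem}

\begin{theorem}[\citealp{LTCR23}, Theorem~2.2]\label{thm:main}
Under Assumption~\ref{ass}, for each $t\in\R$,
\begin{equation}\label{eq:laplace}
E_{\an}\big(e^{t\sqrt{n\an}(\psi(\eta)-\hat\psi)}\given Y^n,A_n\big)
=e^{t^2V_0/2+o_P(1)}\,\rho_n(t).
\end{equation}
If in addition
\begin{equation}\label{eq:com}
\rho_n(t)=1+o_P(1)\qquad\text{for each }t\in\R,
\end{equation}
then the $\an$-posterior law of $\sqrt{n\an}(\psi(\eta)-\hat\psi)$ converges weakly
in $P_0$-probability to $\cN(0,V_0)$.
\end{theorem}

By \eqref{eq:laplace}, condition \eqref{eq:com} is equivalent to convergence of the
localised Laplace transforms. The substance of the theorem is thus the passage from
real exponentials to bounded test functions, and this is the part that
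\eqref{eq:key} shortens. The proof allows $V_0=0$. It places no restriction on how
$\an$ varies with $n$, and it includes the ordinary posterior $\an=1$.

\begin{remark}[Small shifts suffice]\label{rem:local}
In applications, Laplace transforms are sometimes controlled only near the origin.
Our argument covers this case too: the weak convergence in Theorem~\ref{thm:main}
still holds if the conditions on $D_t$ and $\rho_n(t)$ are imposed only for
$|t|\le\tau$, for some $\tau>0$. See Appendix~\ref{app:further}.
\end{remark}

We now turn to the two models to which \citet{LTCR23} apply the theorem.

\medskip\noindent\emph{Gaussian white noise.}
For observations $dY^n(x)=f(x)\,dx+n^{-1/2}dB(x)$ on $[0,1]$, the LAN expansion
holds with $\mathcal H=L^2[0,1]$, $W_n(h)=\int h\,dB$ and $R_n=0$. Their
Theorem~2.3 is this special case of Theorem~\ref{thm:main}.

\medskip\noindent\emph{Density estimation.}
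Let $Y_1,\dots,Y_n$ be independent with density $f_0$ on $[0,1]$, and put a prior on
densities $f$. Here the shift has to be renormalised, so the path is no longer
linear. Our proof does not depend on the form of the path, and gives the following
without a LAN expansion.

\begin{corollary}[\citealp{LTCR23}, Theorem~2.4]\label{cor:density}
Let $\psi(f)=\psi(f_0)+\int\tilde\psi f+\tilde r(f,f_0)$, where $\tilde\psi$ is
bounded and measurable and $\int\tilde\psi f_0=0$. Let $\eps_n\to0$, and let
$A_n\subset\{f:\|f-f_0\|_1\le\eps_n\}$ satisfy
\[
\Pi_{\an}(A_n\given Y^n)=1+o_P(1),\qquad
\sup_{f\in A_n}|\tilde r(f,f_0)|=o(N^{-1/2}).
\]
Suppose that \eqref{eq:com} holds for the path
$f_t=fe^{-t\tilde\psi/\sqrt N}\big/\int fe^{-t\tilde\psi/\sqrt N}$. Then, with
$\hat\psi=\psi(f_0)+n^{-1}\sum_{j=1}^n\tilde\psi(Y_j)$ and
$V_0=\int\tilde\psi^2f_0$, the $\an$-posterior law of
$\sqrt{n\an}(\psi(f)-\hat\psi)$ converges weakly in $P_0$-probability to
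$\cN(0,V_0)$.
\end{corollary}

\appendix

\section{Proofs of Main Results}

\subsection{The general theorem}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Pi_*=\Pi_{\an}(\cdot\given Y^n)$ and $T=\sqrt N(\psi(\eta)-\hat\psi)$. Let
$Q_n$ be the law of $T$ under $\Pi_*$, let $Q=\cN(0,V_0)$, and let $\varphi_n$ and
$\varphi$ be their characteristic functions. Put
\[
M_n(t)=\int_{A_n}e^{tT}\,d\Pi_*,\qquad M(t)=\int e^{tx}\,dQ(x)=e^{t^2V_0/2}.
\]

\emph{Step 1: real exponentials.}
For $\eta\in A_n$, the LAN expansions at $\eta_t$ and $\eta$ give
\begin{align*}
\an\ell_n(\eta_t)-\an\ell_n(\eta)
={}&t\big\{\sqrt N\langle\psi_0,\eta-\eta_0\rangle_L-\sqrt{\an}\,W_n(\psi_0)\big\}
-t^2V_0/2\\
&-\an\{R_n(\eta,\eta_0)-R_n(\eta_t,\eta_0)\}.
\end{align*}
By the functional expansion, the first expression in braces is
$T-\sqrt N\,r(\eta,\eta_0)$. Hence
\begin{equation}\label{eq:tilt}
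\an\ell_n(\eta_t)=\an\ell_n(\eta)+tT-t^2V_0/2-D_t(\eta).
\end{equation}
Inserting this into the definition of $\rho_n$ and using
$\sup_{A_n}|D_t|=o_P(1)$, we get
\[
\rho_n(t)=\int_{A_n}e^{tT-t^2V_0/2-D_t}\,d\Pi_*=e^{o_P(1)}\,M_n(t)/M(t).
\]
The left side of \eqref{eq:laplace} is $M_n(t)/\Pi_*(A_n)$, and
$\Pi_*(A_n)=1+o_P(1)$, so \eqref{eq:laplace} follows. From now on assume
\eqref{eq:com}. Then $M_n(t)=M(t)+o_P(1)$ for each real $t$.

\emph{Step 2: imaginary exponentials.}
Fix $s\in\R$ and $m\ge1$. Integrate \eqref{eq:key} with $y=sT$ against $\Pi_*$ over
$A_n$, and with $y=sx$ against $Q$. Since $e^{2|y|}\le e^{2y}+e^{-2y}$,
\begin{align*}
\Big|\varphi_n(s)-\sum_{k=0}^m c_kM_n(ks/m)\Big|
&\le\frac{M_n(2s)+M_n(-2s)}{m}+\Pi_*(A_n^c),\\
\Big|\varphi(s)-\sum_{k=0}^m c_kM(ks/m)\Big|
&\le\frac{2M(2s)}{m}.
\end{align*}
Only finitely many values of $M_n$ appear. By Step~1 they are finite with
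probability tending to one, and the two sums differ by $o_P(1)$. Therefore
\[
|\varphi_n(s)-\varphi(s)|\le 4M(2s)/m+o_P(1).
\]
As $m$ is arbitrary, $\varphi_n(s)-\varphi(s)=o_P(1)$. This difference is bounded by
$2$, so $E_0|\varphi_n(s)-\varphi(s)|\to0$ for each $s$.

\emph{Step 3: smoothing.}
Fix $\sigma>0$, and let $g_n$ and $g$ be the densities of the convolutions of $Q_n$
and $Q$ with $\cN(0,\sigma^2)$. The $\cN(0,\sigma^2)$ density at $x$ equals
$(2\pi)^{-1}\int e^{-isx-\sigma^2s^2/2}\,ds$, so Fubini's theorem gives
\[
\sup_x|g_n(x)-g(x)|\le
\delta_n:=\frac1{2\pi}\int|\varphi_n(s)-\varphi(s)|\,e^{-\sigma^2s^2/2}\,ds.
\]
By Step~2, Fubini's theorem and dominated convergence, $E_0\delta_n\to0$.
Convolution with $\cN(0,\sigma^2)$ moves a law by at most $\sigma$ in $d_{BL}$.
Moreover $\int g_n=\int g$ and $(g-g_n)_+\le\min(g,\delta_n)\le\sqrt{g\,\delta_n}$.
Thus
\[
d_{BL}(Q_n,Q)\le2\sigma+\int|g_n-g|
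=2\sigma+2\int(g-g_n)_+
\le2\sigma+2\sqrt{\delta_n}\int\sqrt g .
\]
Since $g$ is a fixed Gaussian density, $\int\sqrt g<\infty$, and the right side is
$2\sigma+o_P(1)$. As $\sigma$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Further results}\label{app:further}

We keep the notation of the preceding proof.

\begin{proof}[Proof of Corollary~\ref{cor:density}]
As $\tilde\psi$ is bounded, Taylor's formula gives, for fixed $t$ and uniformly over
all densities $f$,
\[
N\log\int fe^{-t\tilde\psi/\sqrt N}
=-t\sqrt N\int\tilde\psi f
+\frac{t^2}{2}\Big\{\int\tilde\psi^2f-\Big(\int\tilde\psi f\Big)^2\Big\}
+O(N^{-1/2}).
\]
On $A_n$ the expression in braces is $V_0+O(\eps_n)$. Since
$\ell_n(f)=\sum_j\log f(Y_j)$, it follows that, uniformly on $A_n$,
\[
\an\ell_n(f_t)=\an\ell_n(f)
+t\sqrt N\Big\{\int\tilde\psi f-\frac1n\sum_{j=1}^n\tilde\psi(Y_j)\Big\}
-\frac{t^2V_0}{2}+o(1).
\]
The second term on the right is $tT-t\sqrt N\,\tilde r(f,f_0)=tT+o(1)$. So
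\eqref{eq:tilt} holds with a remainder that tends to zero uniformly on $A_n$, and
the proof of Theorem~\ref{thm:main} applies unchanged from that point on.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:local}]
Step~1 gives $M_n(t)=M(t)+o_P(1)$ for $|t|\le\tau$. On the event that
$M_n(\pm\tau)$ are finite, the integrals $M_n(z)$ and $M(z)$ are defined for all
complex $z$ with $|\operatorname{Re}z|\le\tau$. Let $I=[-\tau/2,\tau/2]$, and suppose
that $M_n-M=o_P(1)$ at each point of $I+iv$. This holds for $v=0$.

Take $z\in I+iv$ and a real $s$ with $|s|\le\tau/4$. Changing $y$ to $-y$ and
conjugating shows that \eqref{eq:key} also holds with the sum
$\sum_k\bar c_ke^{-ky/m}$. At least one of the segments $[z,z+s]$ and $[z,z-s]$ lies
in $I+iv$. Take the corresponding version of \eqref{eq:key} with $y=sx$ and multiply
it by $e^{zx}$. This places $e^{(z+is)x}$ within $e^{\tau|x|}/m$ of a finite linear
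combination of functions $e^{wx}$ with $w\in I+iv$. Integrating as in Step~2,
\[
|M_n(z+is)-M(z+is)|\le4M(\tau)/m+o_P(1).
\]
As $m$ is arbitrary, convergence holds on $I+i(v+s)$, and by induction on the whole
imaginary axis. Finally, for every real $s$ we have $M(is)=\varphi(s)$ and
$|\varphi_n(s)-M_n(is)|\le\Pi_*(A_n^c)$. This gives the conclusion of Step~2, and
Step~3 is unchanged.
\end{proof}

\section{Ancillary Result}\label{app:anc}

\begin{lemma}\label{lem:key}
Inequality \eqref{eq:key} holds for every $y\in\R$ and every integer $m\ge1$.
\end{lemma}

\begin{proof}
Put $u=y/m$, $a=e^{iu}$ and $b=1+i(e^u-1)$. Then $a^m=e^{iy}$, and $b^m$ is the sum
in \eqref{eq:key} by the binomial formula. As power series in $u$, both $a$ and $b$
begin with $1+iu$ and have $k$th coefficient of modulus $1/k!$. Hence
\[
|a|,|b|\le e^{|u|},\qquad |a-b|\le2\sum_{k\ge2}\frac{|u|^k}{k!}\le u^2e^{|u|}.
\]
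Using $y^2\le e^{|y|}$, we conclude that
$|a^m-b^m|\le m\,e^{(m-1)|u|}|a-b|\le y^2e^{|y|}/m\le e^{2|y|}/m$.
\end{proof}

\end{document}
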